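\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\M{\mathcal M}
\def\F{\mathbb F}
\def\R{\mathcal R}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\P{\mathcal P}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\wt{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large\bfseries Point distributions in Grassmann manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

We study quadratic ball discrepancies and sums of distances in symmetric spaces of higher rank. The space is the Grassmannian of $k$-planes in $\F^{k+m}$, where $\F=\mathbb R$ or $\mathbb C$ and $k\le m$. Its metric is the largest principal angle.

The optimal order turns out to be governed by $D=m\dim_{\mathbb R}\F$, although the dimension of the space is $kD$. We show that the minimal discrepancy of $N$ points has exact order $N^{1-1/D}$ whenever $m$ is even and $m\ge 2k$. The same order holds up to a power of $\log N$ for all $m>k$ (Theorem 1.1). For points with positive weights it is exact for all $k\le m$ (Theorem 1.2). The same results hold for sums of distances (Theorem 1.3).

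The optimal distributions are built from lattices in division algebras.

\section*{Contents}

\noindent 1. Introduction

\noindent 2. Spherical functions and the lower bounds

\noindent 3. Random lattices from division algebras

\noindent 4. Fourier transforms of balls

\noindent 5. Construction of distributions. Proof of Theorems 1.1--1.3

\noindent References

\section{Introduction}

Let $\F=\mathbb R$ or $\mathbb C$, and let $d_0=\dim_{\mathbb R}\F$. Let $\M$ be the Grassmannian of $k$-dimensional subspaces of $\F^n$, $n=k+m$. Passing to orthogonal complements, we may assume that $k\le m$. The group $G=O(n)$ or $U(n)$ acts transitively on $\M$, and $\mu$ denotes the invariant probability measure. The space $\M$ is a compact symmetric space of rank $k$ and dimension
$$
d=kD,\qquad\text{where}\quad D=d_0m .
$$

Vectors are written as rows, and $P_V$ is the orthogonal projection onto $V$. For $V,W\in\M$ let $x_1\le\dots\le x_k$ be the eigenvalues of the compression of $P_W$ to $V$. These are the squared cosines of the principal angles. The largest principal angle $\theta(V,W)=\arccos\sqrt{x_1}$ is an invariant metric, and $\sin\theta(V,W)=\|P_V-P_W\|$ in the operator norm. For $k=1$ it is the geodesic metric of the projective space $\F P^m$. The ball of radius $r\in[0,\pi/2]$ about $V$ is
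$$
B_t(V)=\{W\in\M: x_1(V,W)>t\},\qquad t=\cos^2r .
$$

The quadratic discrepancy of a non-negative measure $\nu$ of total mass $N$ is
\begin{equation}\label{disc}
\la[\nu]=\int_0^1\!\!\int_\M\big(\nu(B_t(V))-N\mu(B_t(V))\big)^2\,d\mu(V)\,dt .
\end{equation}
Thus radii are averaged with the measure $\sin 2r\,dr$. In rank one this is the measure for which Stolarsky's invariance principle holds \cite{St,Sk3}. We put
$$
\la_N=\inf\la[\nu],\qquad \la_N^{+}=\inf\nolimits^{+}\la[\nu].
$$
The first infimum is over the counting measures of $N$-point subsets of $\M$. The second is over all non-negative measures of mass $N$ supported on at most $N$ points. Clearly $\la_N^+\le\la_N$.

For a unit vector $u\in\F^n$ write $x_V(u)=|uP_V|^2$, and let $du$ be the invariant probability measure on $\F P^{n-1}$. We also consider the invariant metric
$$
\tau(V,W)=\int|x_V(u)-x_W(u)|\,du .
$$
It is a unitarily invariant norm of $P_V-P_W$, and for $k=1$ it is a multiple of the chordal metric $\sin\theta$. We write $\tau[\nu]=\iint\tau\,d\nu\,d\nu$ and $\langle\tau\rangle=\tau[\mu]$. The suprema of $\tau[\nu]$ over the two classes of measures above are denoted by $\tau_N$ and $\tau_N^+$.

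Throughout, $N\ge2$. The constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and $\simeq$, depend only on $\F,k,m$.

Skriganov \cite[Theorem 1.1]{Sk1} proved the bound $\la_N\lesssim N^{1-1/d}$ in every $d$-rectifiable compact metric space, together with its counterpart for sums of distances. This applies to $\M$. The bound is sharp on spheres, by a theorem of Beck \cite{Be}. It is also sharp on all compact symmetric spaces of rank one \cite[Theorem 2.2]{Sk3}, which settles the case $k=1$. In higher rank, the spectra of some discrepancy kernels were computed in \cite{DEGK}. We know of no earlier determination of the order of \eqref{disc} for any $k\ge2$.

We show that in rank $k\ge 2$ the general bound can always be improved by a power of $N$, and we find the true exponent when $m>k$.

\begin{theorem}\label{t1}
Let $2\le k\le m$.

{\rm(i)} We have $\la_N\gtrsim N^{1-1/D}$.

{\rm(ii)} Suppose that $m$ has a divisor $p$ with $k\le p<m$; for example, $m$ is even and $m\ge 2k$. Then
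\begin{equation}\label{main}
\la_N\simeq N^{1-1/D}.
\end{equation}

{\rm(iii)} For every $m>k$ we have $\la_N\lesssim N^{1-1/D}(\log N)^C$. For $m=k$ we have $\la_N\lesssim N^{1-1/(D+1)}(\log N)^C$.
\end{theorem}

\begin{theorem}\label{t2}
For all $2\le k\le m$ we have $\la_N^+\simeq N^{1-1/D}$.
\end{theorem}

\begin{theorem}\label{t3}
Theorems \ref{t1} and \ref{t2} remain true when $\la_N$ and $\la_N^+$ are replaced by $N^2\langle\tau\rangle-\tau_N$ and $N^2\langle\tau\rangle-\tau_N^+$.
\end{theorem}

So the Grassmannian behaves like the projective space $\F P^m$, whose dimension is $k$ times smaller. For instance, the space of $5$-planes in $\mathbb R^{15}$ has dimension $50$. There $\la_N\simeq N^{9/10}$, while the general bound gives $N^{49/50}$.

Two points remain open for equal weights. We do not know whether the logarithm in Theorem \ref{t1}(iii) can be removed, and for $m=k$ our exponents do not match. Our results concern the metric $\theta$. They say nothing about balls of the Riemannian metric on $\M$.

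The reason for the improvement is geometric. In the standard matrix coordinates on $\M$, the normals to all metric spheres are matrices of rank one. The Fourier transforms of balls are therefore concentrated near the set where determinants vanish. The norm form of a division algebra provides lattices that stay away from this set.

The ingredients have several sources. For boxes, the corresponding role is played by lattices from number fields, as in the work of Frolov \cite{Fr} and Skriganov \cite{Sk0}. Lemma \ref{random} is a non-commutative version of the randomization of Frolov's rule due to Krieg and Novak \cite{KN} and Ullrich \cite{Ul}. The lattices of Lemma \ref{lattice} are well known in the theory of space-time codes; see \cite{LV}. The effect of missing normal directions on discrepancy was studied for planar convex sets by Brandolini and Travaglini \cite{BT}. Lemma \ref{fejer} adapts the positivity argument of Cassels and Montgomery \cite{Mo}.

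Section 2 contains the lower bounds. In Section 3 we bound the variance of a random lattice rule by a tail of the Fourier transform. In Section 4 we estimate this tail for balls. In Section 5 we decompose $\mu$ into boxes, place an adapted lattice in each box, and complete the proofs.

\section{Spherical functions and the lower bounds}

We put
$$
\alpha=D/2-1,\qquad \beta=d_0k/2-1,\qquad \gamma=d_0(k-1)/2 .
$$
The random variable $x_V(u)$ has the distribution $d\omega=c\,(1-x)^\alpha x^\beta dx$ on $[0,1]$. Let $\varphi_j(x)=\kappa_jP_j^{(\alpha,\beta)}(2x-1)$ be the orthonormal polynomials of $\omega$. Since $\alpha\ge\beta\ge-1/2$, for $j\ge1$ we have
\begin{equation}\label{jac}
\kappa_j\simeq j^{1/2},\qquad \max_{[0,1]}|\varphi_j|=\varphi_j(1)\simeq j^{(D-1)/2};
\end{equation}
see \cite[\S4.3 and Theorem 7.32.1]{Sz}. We shall also use Darboux's formula \cite[Theorem 8.21.8]{Sz}. For arbitrary fixed real $a,b$ it gives
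\begin{equation}\label{darb}
\max_{[1/4,3/4]}|P_j^{(a,b)}(2t-1)|\lesssim j^{-1/2},\qquad
\int_{1/4}^{3/4}P_j^{(a,b)}(2t-1)^2dt\simeq j^{-1}
\end{equation}
for all large $j$.

Recall that $L_2(\F P^{n-1})=\bigoplus_{j\ge0}\H_j$. The spaces $\H_j$ of real-valued functions are irreducible and pairwise inequivalent under $G$, and
$$
\dim\H_j\simeq j^{d_0(n-1)-1},\qquad j\ge1 .
$$
The sum $\H_0\oplus\dots\oplus\H_j$ consists of the polynomials of degree at most $j$ in the entries of $u^*u$. Those invariant under the stabilizer of $V$ are exactly the polynomials of degree at most $j$ in $x_V$. Hence the invariant vectors of $\H_j$ form a line, spanned by the unit vector
$$
e_j(V)=\varphi_j(x_V(\cdot)).
$$
For a non-negative measure $\nu$ of mass $N$ we put
$$
E_j=\Big\|\int e_j(V)\,d\nu(V)\Big\|^2,\qquad \E[\nu]=\sum_{j\ge1}j^{-2}E_j .
$$

We need the following standard fact; see \cite[Chapter 3]{Fo}. Let $V$ be fixed and let $W$ have distribution $\mu$. Let $I-S$ be the compression of $P_W$ to $V$. Then $S$ has density proportional to
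\begin{equation}\label{beta}
(\det S)^{d_0(m-k+1)/2-1}\det(I-S)^{d_0/2-1},\qquad 0<S<I .
\end{equation}
Consequently $x_1,\dots,x_k$ have joint density proportional to
\begin{equation}\label{eig}
\prod_i x_i^{d_0/2-1}(1-x_i)^{d_0(m-k+1)/2-1}\prod_{i<j}|x_i-x_j|^{d_0}.
\end{equation}

\begin{lemma}\label{compare}
We have $N^2\langle\tau\rangle-\tau[\nu]\simeq\E[\nu]\lesssim\la[\nu]$.
\end{lemma}

\begin{proof}
(i) The characteristic function of $(t,1]$ has the expansion $\sum_j q_j(t)\varphi_j(x)$. By Rodrigues' formula,
$$
q_j(t)=c\,\kappa_j\,j^{-1}(1-t)^{\alpha+1}t^{\beta+1}P_{j-1}^{(\alpha+1,\beta+1)}(2t-1),\qquad j\ge1 .
$$
Put $A_j=\int_0^1q_j^2\,dt$. The norm of the Jacobi polynomial gives $A_j\lesssim j^{-2}$, and \eqref{darb} gives $A_j\gtrsim j^{-2}$. Now
$$
|x-x'|=\int_0^1(\mathbf 1_{x>t}-\mathbf 1_{x'>t})^2dt ,
$$
so that
$$
\tau(V,W)=2\sum_{j\ge1}A_j\big(1-\langle e_j(V),e_j(W)\rangle\big).
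$$
Since $\int e_j\,d\mu=0$ for $j\ge 1$, we obtain $N^2\langle\tau\rangle-\tau[\nu]=2\sum_{j\ge1} A_jE_j\simeq\E[\nu]$.

(ii) The vector $\int_{B_t(V)}e_j(W)\,d\mu(W)$ is invariant under the stabilizer of $V$. It therefore equals $c_j(t)e_j(V)$ for a number $c_j(t)$. Let $\Lambda_t(V)$ be the expression that is squared in \eqref{disc}. By the symmetry of $\theta$,
$$
\int\Lambda_t(V)e_j(V)\,d\mu(V)=c_j(t)\int e_j\,d\nu,\qquad j\ge1 .
$$
By Schur's lemma, the coordinates of $e_j(V)$ in orthonormal bases of the spaces $\H_j$ form an orthogonal system in $L_2(\M)$. Their squared norms are $1/\dim\H_j$. Bessel's inequality gives
$$
\la[\nu]\ge\sum_{j\ge1}E_j\,\dim\H_j\int_0^1c_j(t)^2dt .
$$
It remains to prove that
\begin{equation}\label{need}
\dim\H_j\int_0^1c_j(t)^2dt\gtrsim j^{-2}.
\end{equation}
The left side is positive for each $j$, because $c_j(t)/\mu(B_t)\to1$ as $t\to1$. So we may assume that $j$ is large.

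Evaluate the identity defining $c_j(t)$ at a unit vector $u\in V$. This gives
$$
c_j(t)\varphi_j(1)=\int_t^1\varphi_j(x)g_t(x)\,dx,
$$
where $g_t$ is the density of $x=x_W(u)=1-S_{11}$ on the event $S<(1-t)I$. In \eqref{beta} we substitute
$$
S=(1-t)\begin{pmatrix}s&\sqrt{s(1-s)}\,y^*\\ \sqrt{s(1-s)}\,y&Y+(1-s)yy^*\end{pmatrix},
$$
with a column $y\in\F^{k-1}$ and a Hermitian matrix $Y$. Taking Schur complements, we see that the event becomes $0<s<1$, $Y>0$, $Y+yy^*<I$. Furthermore:
\begin{itemize}
\item the Jacobian is $(s(1-s))^\gamma$ times a power of $1-t$;
\item $\det S=(1-t)^k s\det Y$;
\item $\det(I-S)$ is a polynomial in $t,s,y,Y$, and is at least $t^k$.
\end{itemize}
We integrate out $y$ and $Y$ and put $s=(1-x)/(1-t)$. The result is
$$
g_t(x)=(1-x)^\alpha(x-t)^\gamma K(t,x),
$$
where $K$ is smooth and positive for $1/4\le t\le3/4$, $t\le x\le1$.

For $\sigma>0$, termwise integration of the hypergeometric series gives Bateman's formula
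\begin{multline*}
\int_t^1P_j^{(\alpha,\beta)}(2x-1)(1-x)^\alpha(x-t)^{\sigma-1}dx\\
=\frac{\Gamma(\sigma)\Gamma(j+\alpha+1)}{\Gamma(j+\alpha+\sigma+1)}(1-t)^{\alpha+\sigma}P_j^{(\alpha+\sigma,\beta-\sigma)}(2t-1).
\end{multline*}
Expand $K$ in powers of $x-t$ up to a large fixed order, and use \eqref{jac} and \eqref{darb}. The constant term contributes to $c_j(t)\varphi_j(1)$ a function whose norm in $L_2[1/4,3/4]$ is $\simeq j^{-\gamma-1}$. Each further term contributes $O(j^{-\gamma-2})$.

The remainder contributes the $j$-th Jacobi coefficient of a function on $[0,1]$ with as many bounded derivatives as we wish. Repeated application of the Jacobi differential operator shows that this coefficient is also $O(j^{-\gamma-2})$.

Hence $\int c_j^2\,dt\gtrsim j^{-2\gamma-2-(D-1)}$. Since $d_0(n-1)=D+2\gamma$, this is \eqref{need}.
\end{proof}

\begin{lemma}\label{fejer}
If $\nu$ has mass $N$ and is supported on at most $N$ points, then $\E[\nu]\gtrsim N^{1-1/D}$.
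\end{lemma}

\begin{proof}
For an integer $M\ge1$ consider the polynomial
$$
\Phi(x)=\Big(\sum_{j\le M}\varphi_j(1)\varphi_j(x)\Big)^2\Big/\sum_{j\le M}\varphi_j(1)^2=\sum_{j\le2M}b_j\varphi_j(x).
$$
It is non-negative, and $b_0=\int\Phi\,d\omega=1$. By \eqref{jac}, $b_j^2\lesssim j^{D-1}$ for $j\ge1$, and $\Phi(1)\simeq M^D$. The Cauchy--Schwarz inequality gives
$$
\Phi(1)^2\le\|\Phi\|^2\sum_{j\le2M}\varphi_j(1)^2,
$$
where the norm is taken in $L_2(\omega)$. Hence $\|\Phi\|^2\gtrsim M^D$, and we can choose $M\simeq N^{1/D}$ with $\|\Phi\|^2\ge2N$.

Let $w_i$ be the masses of the atoms of $\nu$, so that $\sum w_i^2\ge N$. Dropping the non-negative off-diagonal terms, we obtain
$$
\sum_{j\le2M}b_j^2E_j=\int\Big(\int\Phi(x_V(u))\,d\nu(V)\Big)^2du\ge\|\Phi\|^2\sum_iw_i^2\ge2N^2 .
$$
As $E_0=N^2$, it follows that
$$
N^2\lesssim\sum_{1\le j\le2M}j^{D-1}E_j\lesssim M^{D+1}\E[\nu].
$$
This proves the lemma.
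\end{proof}

\section{Random lattices from division algebras}

Fix a divisor $p$ of $m$ with $p\ge k$, and put $J=m/p$. The choice $p=m$, $J=1$ is always possible. Let $\R$ be the space of $p\times m$ matrices over $\F$. It has real dimension $d'=pD$.

We cut a matrix $\eta\in\R$ into $J$ square blocks $\eta_1,\dots,\eta_J$. Blockwise multiplication makes $\R$ the algebra $M_p(\F)^J$. We put
$$
\delta(\eta)=\prod_{j=1}^J|\det\eta_j|^{1/J}.
$$
This function is multiplicative and homogeneous of degree $p$, and $\delta(\eta)\le\|\eta\|^p$. Left or right multiplication by $\eta$ has Jacobian $\delta(\eta)^D$.

\begin{lemma}\label{lattice}
There is a lattice $\Gamma\subset\R$ of full rank such that $\delta(\eta)\ge1$ for all non-zero $\eta\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be a number field with $\mathcal K\otimes\mathbb R\cong\F^J$. By the Albert--Brauer--Hasse--Noether theorem \cite[\S32]{Re}, there is a central division algebra $\mathcal A$ of degree $p$ over $\mathcal K$ that splits at all infinite places. For instance, take the invariants $1/p$ and $-1/p$ at two finite places and $0$ elsewhere.

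Then $\mathcal A\otimes\mathbb R\cong\R$, and an order $\Gamma\subset\mathcal A$ is a lattice in $\R$. The reduced norm of a non-zero $\eta\in\Gamma$ is a non-zero integer of $\mathcal K$. Its absolute norm equals $\delta(\eta)^{d_0J}$, and is at least $1$.
\end{proof}

We write
$$
\hat f(\eta)=\int_\R f(Z)e^{-2\pi i\,\mathrm{Re\,tr}\,Z\eta^*}dZ,\qquad
\|f\|_T^2=\int_{\delta(\eta)\ge T}|\hat f(\eta)|^2d\eta .
$$

\begin{lemma}\label{random}
For each $\sigma>0$ there is a random multiset $X_\sigma\subset\R$ such that
\begin{equation}\label{var}
\mathbb E\sum_{Z\in X_\sigma}f(Z)=\sigma\int f\,dZ,\qquad
\Var\sum_{Z\in X_\sigma}f(Z)\lesssim\sigma\,\|f\|^2_{c\sigma^{1/D}}
\end{equation}
for every bounded measurable $f$ with compact support. If $\sigma\ge1$, then $X_\sigma$ has $\lesssim\sigma$ points in the unit cube.
\end{lemma}

\begin{proof}
Let $v$ be the covolume of $\Gamma$. Define $T$ by $3vT^D=\sigma$, and put $\Gamma_T=T^{1/p}\Gamma$. Then $\delta\ge T$ on $\Gamma_T\setminus\{0\}$.

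Let $b_0$ be a random element of the group $\{\delta=1\}$ whose density with respect to Haar measure is bounded and compactly supported. Let $s$ be independent of $b_0$ and uniform on $[1,2]$. Put
$$
b=s^{1/d'}b_0,\qquad b'=(3-s)^{1/d'}b_0 .
$$
Each of $b,b'$ has a bounded density on $\R$, supported in a fixed compact set of invertible elements.

The lattices dual to $\Gamma_Tb$ and $\Gamma_Tb'$ have densities $\sigma s/3$ and $\sigma(3-s)/3$. Translate them by independent uniform shifts, and let $X_\sigma$ be their union. The two densities add up to exactly $\sigma$. Hence the first relation in \eqref{var} holds even conditionally on $s$ and $b_0$. The last assertion is also clear, since both lattices are $T^{-1/p}$ times a lattice from a fixed compact family.

Parseval's identity in the shift variable shows that the variance in \eqref{var} is
\begin{equation}\label{pars}
\lesssim\sigma^2\,\mathbb E\sum_{\zeta\in\Gamma_T\setminus\{0\}}|\hat f(\zeta b)|^2=\sigma^2\int|\hat f(\eta)|^2\varrho(\eta)\,d\eta .
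\end{equation}
Here $\varrho$ is the sum over $\zeta$ of the densities of the random elements $\zeta b$. The density of $\zeta b$ at $\eta$ is $\lesssim\delta(\zeta)^{-D}$. It vanishes unless $\eta^{-1}\zeta$ lies in a fixed compact set of invertible elements, and in that case $\delta(\zeta)\simeq\delta(\eta)$. In particular, $\varrho(\eta)=0$ if $\delta(\eta)<cT$.

For distinct $\zeta,\zeta'\in\Gamma_T$ we have
$$
\|\eta^{-1}\zeta-\eta^{-1}\zeta'\|^p\ge\delta(\zeta-\zeta')/\delta(\eta)\ge T/\delta(\eta).
$$
By a packing argument, the number of $\zeta$ that contribute to $\varrho(\eta)$ is
$$
\lesssim(\delta(\eta)/T)^{d'/p}=(\delta(\eta)/T)^D .
$$
Thus $\varrho\lesssim T^{-D}\simeq\sigma^{-1}$. Together with \eqref{pars}, this proves \eqref{var}.
\end{proof}

\section{Fourier transforms of balls}

For a $k\times m$ matrix $Z$ let $\pi(Z)\in\M$ be the row space of $(I,Z)$. For $Z\in\R$ we define $\pi(Z)$ by using the first $k$ rows of $Z$. The remaining $p-k$ rows are called \emph{auxiliary}. For a function $w$ on $\R$ we put
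\begin{equation}\label{semi}
[w]_T^2=\|w\|_T^2+\int_0^1\!\!\int_\M\big\|w\cdot(\mathbf 1_{B_t(V)}\circ\pi)\big\|_T^2\,d\mu(V)\,dt .
\end{equation}
This defines a seminorm, and $[w]_T\le\sqrt2\,\|w\|_{L_2}$. It is unchanged if $\pi$ is replaced by $g\circ\pi$ with $g\in G$.

A partial derivative in the real coordinates of $\R$ will be called \emph{simple} if it contains at most one differentiation from each column.

\begin{lemma}\label{tail}
Let $w$ be smooth and supported in $[-1,2]^{d'}$. Suppose that $|w|\le1$ and that all simple derivatives of $w$ are bounded by $A\ge1$. Then for all $T>0$
\begin{equation}\label{tailb}
[w]_T^2\lesssim|\supp w|\,\min(1,A^{1/J}/T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial$ be the $p\times m$ matrix of the operators $\partial/\partial Z_{ij}$. For $\F=\mathbb C$ these are the Wirtinger derivatives. Let $\P$ be the product of the determinants of the $J$ square blocks of $\partial$. The modulus of the symbol of $\P$ is $c\,\delta(\eta)^J$. Hence
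\begin{equation}\label{planch}
\|f\|_T\lesssim\min\big(\|f\|_{L_2},\,T^{-J}\|\P f\|_{L_2}\big).
\end{equation}
This already gives the bound \eqref{tailb} for the first term in \eqref{semi}.

\emph{Step 1: the volume of a boundary layer.} For a $k\times m$ matrix $Z$ put
$$
q(Z)=(I,Z)(P_V-tI)(I,Z)^*,\qquad h(Z)=\det q(Z).
$$
Then $\pi(Z)\in B_t(V)$ if and only if $q(Z)>0$. Moreover,
$$
h(Z)=\det(I+ZZ^*)\prod_i(x_i-t),\qquad x_i=x_i(V,\pi(Z)).
$$
If $q>0$, then $h\ge(x_1-t)\prod_{i\ge2}(x_i-x_1)$. Fix $Z$, and regard $(V,t)$ as random with distribution $d\mu\,dt$. Integrating first in $t$, we obtain
\begin{equation}\label{layer}
\mathbb P(q>0,\ h\le\varepsilon)\le\varepsilon\,\mathbb E\prod_{i\ge2}(x_i-x_1)^{-1}\lesssim\varepsilon .
\end{equation}
The expectation is finite because of the last product in \eqref{eig}.

Take a smooth $\psi\ge0$, supported in $[1/2,2]$, with $\sum_l\psi(2^ly)=1$ for $y>0$. On the support of $w$ we have
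$$
\mathbf 1_{B_t(V)}\circ\pi=\sum_{l\ge-C}F_l,\qquad F_l=\mathbf 1_{q>0}\,\psi(2^lh).
$$
Each $F_l$ is smooth, since $h$ vanishes on the boundary of $\{q>0\}$.

\emph{Step 2: derivatives of $F_l$.} We claim that if $\P'$ is a product of at most $J$ minors of $\partial$, then
\begin{equation}\label{minor}
|\P'F_l|\lesssim2^{lJ}\quad\text{on }\supp w .
\end{equation}
A minor that involves an auxiliary row annihilates $F_l$, so we may ignore these rows.

Fix a point $Z_0\in\supp F_l$ in the bounded region under consideration. Put $q_0=q(Z_0)>0$ and $h_0=\det q_0\simeq2^{-l}$. We have
$$
q(Z_0+X)=q_0+XL^*+LX^*+XHX^*,
$$
where the matrices $q_0$, $L$ and $H$ are bounded. Introduce a new variable $Y$ by
$$
X=q_0^{1/2}YR,\qquad R=(I+L^*q_0^{-1}L)^{-1/2}.
$$
The matrices $R$ and $U=q_0^{-1/2}LR$ have norm at most $1$, and
$$
h(Z_0+X)/h_0=\det\big(I+YU^*+UY^*+YRHRY^*\big).
$$
The right side is a polynomial in the real coordinates of $Y$ with bounded coefficients. Hence all derivatives of $F_l$ in $Y$ of order at most $m$ are bounded at $Y=0$.

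By the chain rule and the Cauchy--Binet formula, a minor of $\partial$ is a linear combination of minors of $\partial/\partial Y$. Each coefficient is the product of a minor of $q_0^{-1/2}$ and a minor of $R^{-1}$. These two matrices are positive, and their eigenvalues are bounded below by a positive constant. So their minors are at most constant multiples of their determinants, which are
$$
\det q_0^{-1/2}=h_0^{-1/2},\qquad
\det R^{-1}=\Big(\frac{\det(q_0+LL^*)}{h_0}\Big)^{1/2}\lesssim h_0^{-1/2}.
$$
Each of the at most $J$ minors in $\P'$ therefore costs a factor $O(1/h_0)$. This proves \eqref{minor}.

\emph{Step 3: summation.} Expand the determinant of a sum of two matrices in complementary minors. This yields the Leibniz rule
$$
\P(wF_l)=\sum\pm(\P''w)(\P'F_l),
$$
where $\P'$ and $\P''$ are products of minors, one from each block. The operator $\P''$ is a linear combination of simple derivatives. So $|\P(wF_l)|\lesssim A2^{lJ}$ by \eqref{minor}.

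Both $wF_l$ and $\P(wF_l)$ vanish outside $\supp w\cap\supp F_l$. By \eqref{layer}, the mean measure of this set is $\lesssim2^{-l}|\supp w|$. Now \eqref{planch} gives
$$
\Big(\iint\|wF_l\|_T^2\,d\mu\,dt\Big)^{1/2}\lesssim|\supp w|^{1/2}\,2^{-l/2}\min\big(1,A(2^l/T)^J\big).
$$
Summation over $l$ gives \eqref{tailb}. The proof of Lemma \ref{tail} is complete.
\end{proof}

To obtain equal weights we need sharp cut-offs. Let $Q\subset[0,1]^d$ be a box in the real coordinates of the space of $k\times m$ matrices. Let $1/t_j$ be its shortest side in the $j$-th column, and put
$$
\Theta=t_1\cdots t_m,\qquad\text{so that}\quad 1\le\Theta\le|Q|^{-1}.
$$
We extend $Q$ to a box $\wt Q\subset\R$ by letting each auxiliary real coordinate of the $j$-th column run over $[0,1/t_j]$. Then
\begin{equation}\label{ext}
|\wt Q|=|Q|\,\Theta^{-d_0(p-k)}.
\end{equation}
These narrow auxiliary sides will allow us to use a denser lattice. They do not worsen the bounds for simple derivatives.

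\begin{lemma}\label{box}
We have
$$
[\mathbf 1_{\wt Q}]_T^2\lesssim|\wt Q|\,\Theta^{1/J}\,T^{-1}\mathcal L(T),
$$
where $\mathcal L(T)=1$ if $J\ge2$, and $\mathcal L(T)=(\log(2+T))^{2d'}$ if $J=1$.
\end{lemma}

\begin{proof}
Consider an interval of length $\ell\le1$. Mollify its characteristic function at the scales $2^{-i}\ell$ and take successive differences. This writes the function as $\sum_{i\ge0}\chi_i$, with
$$
|\chi_i|\le1,\qquad|\supp\chi_i|\lesssim2^{-i}\ell,\qquad|\chi_i'|\lesssim2^i/\ell .
$$
Taking products, we obtain $\mathbf 1_{\wt Q}=\sum_{\mathbf i}w_{\mathbf i}$ in $L_2$, where $\mathbf i\in\mathbb Z_{\ge0}^{d'}$. Let $|\mathbf i|$ be the sum of the entries of $\mathbf i$. Then $|\supp w_{\mathbf i}|\lesssim2^{-|\mathbf i|}|\wt Q|$, and the simple derivatives of $w_{\mathbf i}$ are $\lesssim2^{|\mathbf i|}\Theta$. By Lemma \ref{tail},
$$
[\mathbf 1_{\wt Q}]_T\lesssim|\wt Q|^{1/2}\sum_{\mathbf i}2^{-|\mathbf i|/2}\min\big(1,(2^{|\mathbf i|}\Theta)^{1/J}/T\big)^{1/2}.
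$$
If $J\ge2$, we use the second entry of the minimum, and the series converges geometrically. If $J=1$, we use the second entry when $2^{|\mathbf i|}\le2+T$ and the first entry otherwise.
\end{proof}

\section{Construction of distributions. Proof of Theorems 1.1--1.3}

Choose finitely many charts $\pi_\iota=g_\iota\circ\pi$, $g_\iota\in G$, such that the images of the open cube $(0,1)^d$ cover $\M$. A \emph{dyadic box} is a product of dyadic subintervals of $[0,1]$. The number of dyadic boxes of volume $2^{-l}$ is at most $2^l(l+1)^{d-1}$.

\begin{lemma}\label{decomp}
There are smooth functions $w_\iota\ge0$, supported in $[0,1]^d$, such that $\mu$ is the sum of the images of the measures $w_\iota\,dZ$ under $\pi_\iota$. Moreover, almost everywhere
\begin{equation}\label{expan}
w_\iota=\sum_Qa_{\iota,Q}\mathbf 1_Q,\qquad 0\le a_{\iota,Q}\lesssim|Q|,
\end{equation}
where the sum is over dyadic boxes.
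\end{lemma}

\begin{proof}
Let $\chi_0(z)=\exp(-1/z-1/(1-z))$ on $(0,1)$, extended by zero, and let $\chi=\prod_{i=1}^d\chi_0(z_i)$. Use the partition of unity on $\M$ obtained by normalizing the functions $\chi\circ\pi_\iota^{-1}$. This gives $w_\iota=\chi u$, where $u$ is smooth and strictly positive on the closed cube.

Take a large constant $A$. Then $v=e^{A(z_1+\dots+z_d)}u$ is positive, and so are all its mixed derivatives of order at most one in each variable. Integrating from the origin, we obtain
$$
v(z)=\int\prod_i\mathbf 1_{z_i\ge y_i}\,d\varsigma(y),\qquad 0\le d\varsigma\le C\prod_i(\delta_0+dy_i),
$$
where $\delta_0$ is the unit mass at $0$.

The function $e^{-Az}\chi_0(z)$ is log-concave and Lipschitz. So it equals
$$
\int\mathbf 1_{(\phi(s),\phi'(s))}(z)\,ds,
$$
where $(\phi(s),\phi'(s))\subset(0,1)$ is the interval on which it exceeds $s>0$. The set of $s$ for which one of the two endpoints lies in a given interval of length $\ell$ has measure $\lesssim\ell$.

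Multiplying these representations, we express $w_\iota$ as a positive mixture of the characteristic functions of the boxes
$$
\prod_i\big(\max(y_i,\phi(s_i)),\,\phi'(s_i)\big).
$$
Up to a null set, split each side into its maximal dyadic subintervals. A dyadic interval $I$ occurs in the $i$-th side only if an endpoint of that side lies in the closure of the parent of $I$. This endpoint is $\phi(s_i)$, or $\phi'(s_i)$, or a positive value of $y_i$. The corresponding set of pairs $(y_i,s_i)$ has measure $\lesssim|I|$ with respect to $(\delta_0+dy_i)\,ds_i$. Taking the product over $i$, we obtain \eqref{expan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (i) follows from Lemmas \ref{compare} and \ref{fejer}.

For part (ii) we use the given divisor $p$, and for part (iii) we take $p=m$. Consider a pair $(\iota,Q)$ with $a=a_{\iota,Q}>0$, and put
$$
\sigma=Na\,|Q|/|\wt Q|=Na\,\Theta^{d_0(p-k)};
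$$
see \eqref{ext}. Take the random multiset $X_\sigma$ of Lemma \ref{random}, keep its points in $\wt Q$, and map them to $\M$ by $\pi_\iota$. Do this independently for all pairs $(\iota,Q)$. Let $\nu$ be the counting measure of all the points obtained.

By \eqref{var} and Lemma \ref{decomp}, we have $\mathbb E\nu=N\mu$. In particular, $\nu$ is almost surely finite. Put
\begin{equation}\label{err}
\mathcal S(\nu)=(\nu(\M)-N)^2+\int_0^1\!\!\int_\M\big(\nu(B_t(V))-N\mu(B_t(V))\big)^2d\mu(V)\,dt .
\end{equation}
By independence and \eqref{var},
$$
\mathbb E\,\mathcal S(\nu)\lesssim\sum_{\iota,Q}\mathcal V_{\iota,Q},\qquad
\mathcal V_{\iota,Q}=\sigma\,[\mathbf 1_{\wt Q}]_T^2,
$$
where
$$
T=c\sigma^{1/D}=c\,(Na)^{1/D}\Theta^{(p-k)/m}.
$$

We have $\sigma|\wt Q|=Na|Q|$ and $1/J=p/m$. So Lemma \ref{box} gives
$$
\mathcal V_{\iota,Q}\lesssim(Na)^{1-1/D}|Q|\,\Theta^{k/m}\mathcal L(T).
$$
Since $a\lesssim|Q|$ and $\Theta\le|Q|^{-1}$, it follows that
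\begin{equation}\label{v1}
\mathcal V_{\iota,Q}\lesssim N^{1-1/D}|Q|^{2-1/D-k/m}\mathcal L(T).
\end{equation}
The bound $[w]_T\le\sqrt2\|w\|_{L_2}$ gives in addition
\begin{equation}\label{v2}
\mathcal V_{\iota,Q}\lesssim N|Q|^2 .
\end{equation}

In case (ii) we have $\mathcal L=1$, $k/m\le1/2$ and $D\ge4$. By \eqref{v1},
$$
\mathbb E\,\mathcal S(\nu)\lesssim N^{1-1/D}\sum_{l\ge0}(l+1)^{d-1}2^{-l(1-1/D-k/m)}\lesssim N^{1-1/D}.
$$

In case (iii) we choose a number $M$ with $1\le M\le N$. We use \eqref{v1} for the boxes with $|Q|\ge1/M$, and \eqref{v2} for the others. For the former boxes $T\lesssim N^C$, so $\mathcal L(T)\lesssim(\log N)^C$. Hence
$$
\mathbb E\,\mathcal S(\nu)\lesssim(\log N)^C\Big(N^{1-1/D}\max\big(1,M^{1/D+k/m-1}\big)+N/M\Big).
$$
If $m>k$, then $1/D+k/m\le1$, and we take $M=N$. If $m=k$, we take $M=N^{1/(D+1)}$.

In each case there is a realization $\nu$ for which $\mathcal S(\nu)$ satisfies the asserted bound. Add or delete $|\nu(\M)-N|$ points so that exactly $N$ remain. This changes the number of points in any ball by at most $|\nu(\M)-N|$. So the new measure has discrepancy at most $2\mathcal S(\nu)$. Finally, $\la$ depends continuously on the points, and coinciding points can be separated by an arbitrarily small perturbation.

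The proof of Theorem \ref{t1} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The lower bound follows from Lemmas \ref{compare} and \ref{fejer}. For the upper bound we may assume that $N$ is large, and we take $p=m$.

Extend each $w_\iota$ to $\R$ by multiplying it by a fixed smooth non-negative function of the auxiliary coordinates. This function is supported in their unit cube and has integral $1$.

Let $\sigma=\varepsilon N$ with a small constant $\varepsilon>0$. For each $\iota$ take an independent copy of $X_\sigma$. For each of its points $Z$, place the mass $w_\iota(Z)/\varepsilon$ at $\pi_\iota(Z)$. By Lemma \ref{random}, the resulting measure $\nu$ has at most $N$ atoms if $\varepsilon$ is small enough, and $\mathbb E\nu=N\mu$. By \eqref{var} and Lemma \ref{tail} with $A\simeq1$, the quantity \eqref{err} satisfies
$$
\mathbb E\,\mathcal S(\nu)\lesssim N\sum_\iota[w_\iota]^2_{c\sigma^{1/D}}\lesssim N^{1-1/D}.
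$$

Choose a realization with $\mathcal S(\nu)\lesssim N^{1-1/D}$. For large $N$ it has $\nu(\M)>0$, and we multiply it by $N/\nu(\M)$. This changes the mass of any ball by at most $|\nu(\M)-N|$. Hence $\la_N^+\lesssim N^{1-1/D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemmas \ref{compare} and \ref{fejer}, every measure $\nu$ of mass $N$ supported on at most $N$ points satisfies
$$
N^{1-1/D}\lesssim N^2\langle\tau\rangle-\tau[\nu]\lesssim\la[\nu].
$$
It remains to apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

\end{document}
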